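\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Normal bundles of projective curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which vector bundles on a fixed smooth curve of genus $g$ are normal bundles of its projective embeddings.
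For $\PP^3$ we give a necessary and sufficient condition in every degree $d\ge 200(g+1)$.
For $\PP^n$ we show that a bundle with the correct determinant occurs, however unstable it is,
as soon as its quotient line bundles have degree at least $d+30n(g+1)$.
Up to a twist, the only obstruction is the parity of the degree.
\end{abstract}

\maketitle

\section{Introduction}

The normal bundle is one of the basic invariants of a curve in projective space.
Let $C$ be a smooth projective curve of genus $g$ and $f\colon C\to\PP^n$ an embedding,
with $L=f^*\CO(1)$ of degree $d$. The normal bundle $N$ has rank $n-1$, it satisfies
\begin{equation}\label{det}
\det N\cong \omega_C\otimes L^{n+1},
\end{equation}
and $N\otimes L^{-1}$ is globally generated. The realization problem asks which bundles on $C$ arise in this way.

For rational space curves the answer was found by Ghione--Sacchiero~\cite{GS} and Eisenbud--Van de Ven~\cite{EV}:
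if $d\ge4$ and $b_1+b_2=2d-2$, then $\CO(d+b_1)\oplus\CO(d+b_2)$ occurs if and only if $b_1,b_2\ge 3$.
Sacchiero~\cite{S} realized every splitting type $\bigoplus\CO(d+b_i)$ with $b_i\ge2$ and $\sum b_i=2d-2$
by an unramified map to $\PP^n$. Elliptic space curves were studied in~\cite{EL,HS}.
In higher genus the emphasis has been on indecomposability and stability, see~\cite{V,CLV1} and the survey~\cite{CLV2}.
The closest result on realization is due to Ballico and Ramella~\cite{BR}. They proved that for $g\ge 2$, $n\ge3$ and large $d$
a \emph{general} stable bundle of the appropriate rank and degree is a normal bundle.
As far as we know, for $g\ge2$ the problem has remained open for arbitrary bundles, even for $n=3$ and even up to a twist.

Here we solve the problem up to a twist for all $n\ge3$, and we solve it exactly for space curves of large degree.
The first theorem is an analogue of Sacchiero's in every genus.

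\begin{theorem}\label{thm-pn}
Let $n\ge3$, let $L$ be a line bundle on $C$, and let $N$ be a vector bundle of rank $n-1$ satisfying~\eqref{det}.
Assume that every quotient line bundle of $N\otimes L^{-1}$ has degree at least $30n(g+1)$.
Then there is a nondegenerate embedding $f\colon C\to\PP^n$ with $f^*\CO(1)\cong L$ and with normal bundle $N$.
\end{theorem}

No generality of $C$, $L$ or $N$ is assumed. The bound does not depend on $d$,
so the instability of $N$ may grow linearly with the degree.
The bound has to grow with $g$, because for $g\ge1$ the line bundle $\omega_C(p)$ of degree $2g-1$ is not globally generated.

\begin{corollary}\label{cor-twist}
Let $n\ge3$. A bundle $E$ of rank $n-1$ on $C$ is a twist of the normal bundle of an embedding $C\to\PP^n$
if and only if $n$ is even or $\deg E$ is even.
In particular, a geometrically ruled surface over $C$ is the exceptional divisor of the blowup of $\PP^3$
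along an embedding of $C$ if and only if its sections have even self-intersection.
\end{corollary}

For space curves we can also decide what happens below the bound.
Call a line bundle $M$ on $C$ \textsf{spatial} if it is globally generated, $h^0(M)\ge4$,
and the morphism defined by $|M|$ is birational onto its image.

\begin{theorem}\label{thm-p3}
Let $L$ be a line bundle of degree $d\ge200(g+1)$ and $N$ a bundle of rank $2$ with $\det N\cong\omega_C\otimes L^4$.
Then $N$ is the normal bundle of an embedding $f\colon C\to\PP^3$ with $f^*\CO(1)\cong L$
if and only if every quotient line bundle of $N\otimes L^{-1}$ is spatial.
\end{theorem}

For $g=0$ this is the condition $b_1,b_2\ge3$ recalled above.

The proofs rest on the following observation. Take a map of $C$ to a line, or to a conic,
and add further coordinates with simple poles. The quotient of the ambient trivial bundle by the tangent lines,
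or by the osculating planes, of the resulting curve is an elementary transformation of a trivial bundle.
At each pole this transformation has length $2$, respectively $3$, and its direction is constant, namely that of the residue.
Such transformations are very special. Nevertheless, a computation with residues shows that they produce every sufficiently positive bundle.

The first construction gives an embedding when the residues point in different directions.
We can arrange this unless one line subbundle of $N$ is much more positive than the rest of $N$.
In that case we use the second construction to realize the quotient by this subbundle,
and we find the required curve on the tangent developable.

Two of the ingredients are classical. The description of bundles by points and directions goes back to Tyurin~\cite{T}.
The link between unbalanced normal bundles and developable surfaces is familiar from the rational case~\cite{GS,EV}.
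Elementary transformations of normal bundles pointing towards a linear subspace are used systematically, for a different purpose, in~\cite{ALY}.

Section~\ref{s-prelim} fixes the notation, and Section~\ref{s-dev} treats curves on tangent developables.
The main work is done in Section~\ref{s-elem}, on elementary transformations with constant directions.
Theorems~\ref{thm-pn} and~\ref{thm-p3} are proved in Sections~\ref{s-pn} and~\ref{s-p3}.
Section~\ref{s-further} records some consequences and the cases that remain open.

\section{Preliminaries}\label{s-prelim}

Throughout, the ground field $\kk$ is algebraically closed of characteristic zero,
$C$ is a smooth connected projective curve of genus $g$, and $\kk(C)$ is its function field.
We write $\CO=\CO_C$, and $\PP(V)$ is the space of lines in $V$.

\subsection{Bundles on curves}

We say that a bundle $E$ is \textsf{$s$-separating} if $H^1(E(-Z))=0$ for every effective divisor $Z$ of degree $s$.
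Then $H^0(E)\to H^0(E|_Z)$ is surjective whenever $\deg Z\le s$.
A line bundle of degree at least $2g-1+s$ is $s$-separating.
The property is preserved by extensions and by passing to a larger bundle of the same rank, and it is open in families.

\begin{lemma}\label{filt}
Every bundle $G$ of rank $r$ has a filtration $0=G_0\subset G_1\subset\dots\subset G_r=G$
whose quotients $M_i=G_i/G_{i-1}$ are line bundles with $\deg M_{i+1}\le\deg M_i+g$.
\end{lemma}
\begin{proof}
Choose $M_i$ to be a line subbundle of maximal degree in $G/G_{i-1}$.
By Nagata's theorem~\cite{N}, every bundle $E$ of rank $2$ has a line subbundle $M$ with $\deg E-2\deg M\le g$.
Apply this to $E=G_{i+1}/G_{i-1}$.
\end{proof}

\subsection{Osculating bundles}

Let $f\colon C\to\PP(V)$ be a nonconstant morphism and $L=f^*\CO(1)$.
We denote by $\CT^i_f\subset V\otimes\CO$ the subbundle which is generically spanned
by a local lift of $f$ to $V$ and its first $i$ derivatives. Then
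\begin{equation}\label{osc}
\CT^0_f=L^{-1},\qquad \CT^1_f/\CT^0_f\cong L^{-1}\otimes\omega_C^{-1}(B),
\end{equation}
where $B$ is the ramification divisor of $f$. Put
\[
G_f=(V\otimes\CO)/\CT^1_f .
\]
If $f$ is an embedding with normal bundle $N$, the Euler sequence gives $G_f\cong N\otimes L^{-1}$,
and~\eqref{det} becomes $\det G_f\cong\omega_C\otimes L^2$. From now on we work with $G_f$ rather than with $N$.

We will use the classical duality of space curves, see~\cite{P}.
Let $\dim V=4$ and let $s\colon C\to\PP(V^*)$ be a morphism whose image is not contained in a plane.
The dual curve $\gamma\colon C\to\PP(V)$ satisfies
\begin{equation}\label{dual}
\CT^i_\gamma=(\CT^{2-i}_s)^\perp,\qquad i=0,1,2.
\end{equation}
Its image is not contained in a plane, and its dual is $s$.
Hence $\gamma$ is birational onto its image if and only if $s$ is.

\section{Curves on tangent developables}\label{s-dev}

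In this section $\gamma\colon C\to\PP(V)$ is a morphism which is birational onto a curve not contained in a plane.
Put $S=\CT^1_\gamma$. Differentiation defines the second fundamental form
\[
\beta\colon S\to\big((V\otimes\CO)/S\big)\otimes\omega_C .
\]
It has generic rank $1$, and its kernel is $\CT^0_\gamma$.

\begin{lemma}\label{rulings}
There are only finitely many pairs of points $a\ne b$ with $S_a=S_b$. For a general pair, $S_a\cap S_b=0$.
\end{lemma}
\begin{proof}
If the map $C\to\Gr(2,V)$ defined by $S$ factors through a covering $C\to C'$,
then the kernel of $\beta$ is pulled back from $C'$, so $\gamma$ factors through $C'$ as well.
Thus the map to $\Gr(2,V)$ is birational onto its image, which gives the first claim.

If the second claim fails, any two of the lines $\PP(S_a)$ meet. Then they all lie in a plane or all pass through a point.
The first case is excluded by assumption. In the second case $S$ contains a nonzero constant vector.
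This vector lies in the kernel of $\beta$, so $\gamma$ is constant, which is absurd.
\end{proof}

\begin{proposition}\label{dev}
Let $L$ be a line bundle such that $S\otimes L$ is $2$-separating.
Let $G$ be a bundle with $\det G\cong\omega_C\otimes L^2$ which fits into an exact sequence
\[
0\to M\to G\to F\to0,\qquad F=(V\otimes\CO)/\CT^2_\gamma,
\]
where $M$ is a line bundle and $\Ext^1(F,M)=0$.
Then there is an embedding $f\colon C\to\PP(V)$ with $f^*\CO(1)\cong L$ and $G_f\cong G$.
\end{proposition}
\begin{proof}
Let $f$ be a general section of $S\otimes L$. This bundle is globally generated of rank $2$,
so $f$ vanishes nowhere and defines a morphism $f\colon C\to\PP(V)$ with $f^*\CO(1)\cong L$.

Let $a\ne b$. The values of a section at $a$ and $b$ can be prescribed independently.
So the condition $f(a)=f(b)$ is never satisfied if $S_a\cap S_b=0$.
It has codimension $2$ if $\dim(S_a\cap S_b)=1$, and codimension $1$ if $S_a=S_b$.
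By Lemma~\ref{rulings}, pairs of the last two kinds form sets of dimension at most $1$ and $0$ respectively.
Hence a general $f$ is injective.

Trivialize $L$ near a point $a$ and regard $f$ as a function with values in $V$.
The $1$-jet of a section at $a$ can be prescribed. Given $f(a)\in S_a$, the derivative $f'(a)$ is therefore
an arbitrary vector whose class in $V/S_a$ is $\beta_a(f(a))$.
Ramification at $a$ means that $f'(a)$ is proportional to $f(a)$.
This has codimension at least $2$ if $\beta_a\ne0$, and codimension $1$ at the finitely many points where $\beta_a=0$.
Hence a general $f$ is unramified, so it is an embedding.

Since $f$ takes values in $\CT^1_\gamma$, we have $\CT^1_f\subset\CT^2_\gamma$.
Thus $G_f$ is an extension of $F$ by the line bundle $\CT^2_\gamma/\CT^1_f$.
As $\det G_f\cong\det G$, this line bundle is isomorphic to $M$.
Finally, $\Ext^1(F,M)=0$ gives $G_f\cong M\oplus F\cong G$.
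\end{proof}

\section{Elementary transformations with constant directions}\label{s-elem}

Fix $n\ge3$ and a line bundle $\Lambda$ of degree $2g+n$. It is $4$-separating,
so the divisors in $|\Lambda|$ which contain a divisor of the form $3a$ or $2a+2b$ form a set of codimension at least $2$.
A general pencil in $|\Lambda|$ therefore defines a morphism
\[
x\colon C\to\PP^1,\qquad x^*\CO(1)\cong\Lambda,
\]
whose ramification divisor $R$ is reduced and has at most one point in each fiber. We have
\begin{equation}\label{ram}
\CO(R)\cong\omega_C\otimes\Lambda^2,\qquad \deg R=6g+2n-2\le2n(g+1).
\end{equation}
Fix also $\ell\in\{1,2\}$ and a vector space $Q$ with basis $e_1,\dots,e_r$. Put $Q_j=\langle e_1,\dots,e_j\rangle$.

\subsection{Systems of directions and their curves}

\begin{definition}
A \textsf{system of directions} consists of a reduced effective divisor $D$ disjoint from $R$,
a nonzero vector $v_p\in Q$ for each $p\in D$, and a possibly zero vector $w_q\in Q$ for each $q\in R$.
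It defines two bundles of rank $r$ inside the constant sheaf $Q\otimes\kk(C)$:
\begin{align*}
\CH&=Q\otimes\CO+\sum_{p\in D}v_p\,\CO((\ell+1)p)+\sum_{q\in R}w_q\,\CO(q),\\
\CY&=Q\otimes\CO+\sum_{p\in D}v_p\,\CO(p).
\end{align*}
The system is \textsf{positive} if $\CY\otimes\Lambda^\ell(-2\ell R)$ is $2$-separating.
\end{definition}

\begin{proposition}\label{curve}
For a positive system of directions there are a vector space $V$ of dimension $r+\ell+1$ and a morphism $\gamma\colon C\to\PP(V)$ such that
\[
\gamma^*\CO(1)\cong\Lambda^\ell(D),\qquad (V\otimes\CO)/\CT^\ell_\gamma\cong\CH .
\]
It can be chosen with the following additional properties.
\begin{enumerate}
\item If $D\neq0$ and $x$ is injective on $D$, then $\gamma$ is birational onto its image.
\item If $\ell=1$, $r\ge2$, all $w_q$ are nonzero, and the $v_p$ are pairwise nonproportional, then $\gamma$ is an embedding.
\end{enumerate}
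\end{proposition}
\begin{proof}
Let $\CY'\subset\CY\otimes\Lambda^\ell$ be the subsheaf of sections which at each $q\in R$ have the form
\[
\lambda_q\,w_q\,t^{2\ell-1}+O(t^{2\ell}),\qquad \lambda_q\in\kk,
\]
where $t$ is a local parameter. It contains $\CY\otimes\Lambda^\ell(-2\ell R)$, so it is $2$-separating.
Let $y$ be a general section of $\CY'$. At each $p\in D$ it has a simple pole whose polar coefficient is a nonzero multiple of $v_p$.
Moreover, $\lambda_q\ne0$ whenever $w_q\ne0$.

Put $U=\Sym^\ell\kk^2$ and $V=U\oplus Q$. Let $\gamma_0\in U\otimes H^0(\Lambda^\ell)$ be the section which defines
the composition of $x$ with the $\ell$-th Veronese map.
Then $\gamma=(\gamma_0,y)$ is a nowhere vanishing section of $V\otimes\Lambda^\ell(D)$, and it defines our morphism.
The scheme-theoretic preimage of $\PP(Q)$ is $D$, and $\gamma(p)=[v_p]$ for $p\in D$.

Fix a point of $C$ and an affine coordinate $z$ on $\PP^1$ vanishing at its image.
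For a suitable trivialization of $\Lambda$ and a suitable basis of $U$ we have $\gamma_0=(1,z,\dots,z^\ell)$.
The derivatives $\gamma_0^{(i)}$ with respect to $z$, for $0\le i\le\ell$, form a local basis of $U\otimes\CO$.
This is true at the points of $R$ too. Hence the generic fiber of $\CT^\ell_\gamma$ is a complement to $Q\otimes\kk(C)$.
The projection along this complement is the identity on $Q$ and sends $\gamma_0^{(i)}$ to $-y^{(i)}$.
It identifies $(V\otimes\CO)/\CT^\ell_\gamma$ with the subsheaf of $Q\otimes\kk(C)$ given locally by
\[
Q\otimes\CO+\CO\,y+\CO\,y^{(1)}+\dots+\CO\,y^{(\ell)} .
\]

Away from $D$ and $R$ all the $y^{(i)}$ are regular.
At $p\in D$ the function $z$ is a local parameter, and $y^{(i)}$ is a nonzero constant multiple of $v_pz^{-i-1}$ plus a regular vector.
At $q\in R$ choose a formal parameter with $z=t^2$, so that $d/dz=(2t)^{-1}d/dt$.
Then $y^{(i)}$ is regular for $i<\ell$, and $y^{(\ell)}$ is a nonzero constant multiple of $\lambda_qw_qt^{-1}$ plus a regular vector.
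So the above subsheaf is $\CH$.

To prove (1), suppose that $\gamma$ factors through a covering $\pi\colon C\to C'$ of degree at least $2$.
Since $D=\gamma^{-1}(\PP(Q))$ is reduced, it is a union of unramified fibers of $\pi$.
The map $x$ is recovered from $\gamma$ by projecting from $\PP(Q)$, so it is constant on the fibers of $\pi$.
This contradicts the injectivity of $x$ on $D$.

Now assume the hypotheses of (2). Away from $D$ and $R$ the map $\gamma$ is unramified because $x$ is.
At $p\in D$ it is unramified because $\gamma^{-1}(\PP(Q))$ is reduced.
At $q\in R$ it is unramified because $\lambda_qw_q\ne0$.

The points of $D$ have distinct images in $\PP(Q)$, and no other point maps to $\PP(Q)$.
Let $a\ne b$ be points outside $D$ with $\gamma(a)=\gamma(b)$.
Then $x(a)=x(b)$, and $y(a)=y(b)$ under the resulting identification of the fibers of $\Lambda$.
If $a,b\notin R$, this is a condition of codimension $r\ge2$ on $y$, while such pairs form a one-dimensional set.
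If $a\in R$, then $b\notin R$ and $y(a)=0$. There are finitely many such pairs, and $y(b)\ne0$ for general $y$.
Hence $\gamma$ is injective.
\end{proof}

\subsection{Residues}\label{ss-res}

For the rest of this section let $F$ be a bundle of rank $r$ with a filtration $0=F_0\subset\dots\subset F_r=F$.
We assume that the quotients $M_i=F_i/F_{i-1}$ are line bundles whose degrees $m_i$ satisfy
\begin{equation}\label{degs}
m_i\ge29n(g+1),\qquad m_j-m_i\le(n-1)g\quad\text{for $i<j$}.
\end{equation}
Suppose we are given pairwise disjoint subsets $R_1,\dots,R_r\subset R$ and line bundles $A_i$ with
\begin{equation}\label{roots}
M_i\cong A_i^{\ell+1}(R_i).
\end{equation}
By~\eqref{ram} and~\eqref{degs} we have $\deg A_i\ge9n(g+1)$.

Let $\sigma_i\in H^0(A_i)$ be general sections, and let $D_i$ be their divisors.
Then $D=D_1+\dots+D_r$ is reduced and disjoint from $R$, and $x$ is injective on $D$.
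Put $E_i=(\ell+1)D_i+R_i$, so that $M_i\cong\CO(E_i)$. For $i\ne j$ consider the space of rational differentials
\[
\Omega_{ij}=H^0(C,\omega_C(E_j-E_i)).
\]

\begin{lemma}\label{residues}
If $i\ne j$ and $m_j-m_i\le(n-1)g$, then every nonzero $\xi\in\Omega_{ij}$ has a nonzero residue at three or more points of $D_j$.
\end{lemma}
\begin{proof}
Put $\delta=(n+1)g$. We can write $\xi=\eta\,(\sigma_i/\sigma_j)^{\ell+1}$, where $\eta$ is a section of the line bundle
\[
\omega_C\otimes(A_j\otimes A_i^{-1})^{\ell+1}(R_j-R_i).
\]
This line bundle does not depend on $\sigma_i$ and $\sigma_j$, and its degree is $2g-2+m_j-m_i\le\delta$.
So $[\eta]$ varies in a projective space of dimension at most $\delta$, and $\eta$ has at most $\delta$ zeros.

Fix $\sigma_j$ and a subset $Z\subset D_j$ of $2\delta+3$ points. Since
\[
\deg A_i\ge9n(g+1)\ge2g-1+3(2\delta+3),
\]
the $\ell$-jets of $\sigma_i$ at the points of $Z$ can be prescribed independently.

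Let $p\in Z$ be a point with $\eta(p)\ne0$. In a local parameter $z$ and a local trivialization of $A_i$ we have
$\xi=u\,\sigma_i^{\ell+1}z^{-\ell-1}dz$, where $u(0)\ne0$ and $u$ does not depend on $\sigma_i$.
The residue of $\xi$ at $p$ is a polynomial in the $\ell$-jet of $\sigma_i$.
This polynomial is nonzero, since on the jets $1+cz^\ell$ it equals $(\ell+1)u(0)c$ plus a constant.

If the assertion fails for $\xi$, these polynomials vanish for at least $|Z|-\delta-2=\delta+1$ points $p$.
For fixed $\eta$ this confines $\sigma_i$ to a subset of codimension at least $\delta+1$ in $H^0(A_i)$.
The union of these subsets over all $[\eta]$ is not dense, so it does not contain a general $\sigma_i$.
\end{proof}

\subsection{Prescribing the bundle}

We put $w_q=e_i$ for $q\in R_i$, and $w_q=0$ for the remaining points of $R$. The vectors $v_p$ will be chosen of the form
\begin{equation}\label{triang}
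v_p=e_j+t_p,\qquad t_p\in Q_{j-1},\quad p\in D_j .
\end{equation}
Let $\CH_j$ and $\CY_j$ be the intersections of $\CH$ and $\CY$ with $Q_j\otimes\kk(C)$.
They depend only on the vectors attached to $D_1+\dots+D_j$, and
\[
\CH_j/\CH_{j-1}=\CO(E_j)\cong M_j,\qquad \CY_j/\CY_{j-1}=\CO(D_j).
\]

For $i<j$ we say that $\CH_i$ has \textsf{property $(*_j)$} if the following holds:
for every nonzero $\xi\in H^0(\CH_i^*\otimes\omega_C(E_j))$ the linear form
\[
Q_i\to\kk,\qquad u\mapsto\Res_p\xi(u),
\]
is nonzero for three or more points $p\in D_j$. The zero bundle $\CH_0$ has this property for all $j$.

\begin{lemma}\label{step}
\begin{enumerate}
\item If $i<j$ and $\CH_{i-1}$ has property $(*_j)$, then so does $\CH_i$.
\item If $\CH_{j-1}$ has property $(*_j)$, then the vectors $t_p$, $p\in D_j$, can be chosen so that $\CH_j$
is any prescribed extension of $M_j$ by $\CH_{j-1}$. If $j\ge2$, they can moreover be chosen pairwise distinct.
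\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\xi$ is nonzero on $\CH_{i-1}$, apply the assumption. Otherwise $\xi$ factors through $\CO(E_i)$.
Then $\xi(e_i)$ is a nonzero element of $\Omega_{ij}$, and Lemma~\ref{residues} applies.

(2) The rational splitting $1\mapsto e_j$ of the map $\CH_j\to\CO(E_j)$ is regular outside $D_j$.
Near $p\in D_j$ a regular splitting is given by $1\mapsto e_j+t_p$.
So, up to a sign, the extension class in $H^1(\CH_{j-1}(-E_j))$ is represented by the principal parts $t_p$ at the points $p\in D_j$.
It depends linearly on the $t_p$, and its Serre pairing with $\xi\in H^0(\CH_{j-1}^*\otimes\omega_C(E_j))$ is
\[
\sum_{p\in D_j}\Res_p\xi(t_p).
\]
By $(*_j)$, the linear map sending $(t_p)$ to the extension class is surjective.
It even remains surjective on the subspace $t_{p'}=t_{p''}=0$, for any two points $p',p''\in D_j$.
Hence each of its fibers surjects onto the space of pairs $(t_{p'},t_{p''})$.
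A fiber is an affine space, so if $Q_{j-1}\ne0$ its general point has pairwise distinct $t_p$.
\end{proof}

\begin{proposition}\label{present}
There is a positive system of directions of the form~\eqref{triang} with $\CH\cong F$.
\end{proposition}
\begin{proof}
By Lemma~\ref{step} and induction on $j$, we can arrange that $\CH_j\cong F_j$ for all $j$.
The bundle $\CY\otimes\Lambda^\ell(-2\ell R)$ is filtered by the line bundles $A_j\otimes\Lambda^\ell(-2\ell R)$.
By~\eqref{ram} their degrees are at least
\[
9n(g+1)-8n(g+1)\ge2g+1,
\]
so the system is positive.
\end{proof}

\subsection{Separating the directions}

In the system just constructed all points of $D_1$ carry the same vector $e_1$, so the associated curve is singular.
We can remove this defect when $m_1$ is not much larger than $m_2$.

\begin{proposition}\label{separate}
Assume that $\ell=1$, $r\ge2$ and $m_1-m_2\le(n-1)g$.
Then there is a positive system of directions, with the same vectors $w_q$ and with a divisor linearly equivalent to $D$,
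such that $\CH\cong F$ and the $v_p$ are pairwise nonproportional.
\end{proposition}
\begin{proof}
Start with the system of Proposition~\ref{present}. We first deform the part of it which defines $\CH_2$.
Let $T$ be the open subset of
\[
\prod_{p\in D_1+D_2}\big(C\times\PP(Q_2)\big)
\]
where the points of $C$ are distinct and avoid $R+D_3+\dots+D_r$.
The formulas defining $\CH_2$ and $\CY_2$ give families of bundles $\CH_\tau$ and $\CY_\tau$, $\tau\in T$.
Our system corresponds to a point $\tau_0$ with $\CH_{\tau_0}=\CH_2\cong F_2$.

\emph{Claim.} For any two points $p',p''\in D_1+D_2$ the Kodaira--Spencer map
\[
\kappa\colon T_{\tau_0}T\to H^1(\CEnd\CH_2)
\]
is surjective on the subspace of tangent vectors whose components at $p'$ and $p''$ vanish.

To see this, let $\phi\in H^0(\CEnd\CH_2\otimes\omega_C)$ be orthogonal to the image of this subspace.
Write $\phi(e_j)=\sum_i\phi_{ij}e_i$, where the $\phi_{ij}$ are rational differentials.
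Suppose a tangent vector changes the stalk of $\CH_2$ at one point $p$ by $1+\epsilon X$, where $X$ is a rational endomorphism.
Then its image under $\kappa$ pairs with $\phi$ to $\pm\Res_p\tr(X\phi)$.
Moving the direction $v_p$ corresponds to a constant matrix $X$.
Moving the point $p$ replaces the generator $v_pz^{-2}$ by $v_p(z-\epsilon)^{-2}$.
This corresponds to $X=2\Pi/z$, where $\Pi$ is a projection of $Q_2$ onto $\kk v_p$.
In the next three steps $p$ runs over the points different from $p'$ and $p''$.

The entry $\phi_{21}$ is the induced map $M_1\to M_2\otimes\omega_C$, so it lies in $\Omega_{12}$.
For $p\in D_2$ take $X$ with $Xe_1=0$ and $Xe_2=e_1$. We get $\Res_p\phi_{21}=0$, so $\phi_{21}=0$ by Lemma~\ref{residues}.

Now $\phi$ preserves $\CH_1$, so $\phi_{11}$ and $\phi_{22}$ are regular differentials.
Move a point $p\in D_i$, taking $\Pi=v_p\otimes e_i^*$. Then $\tr(\Pi\phi)=\phi_{ii}$, and we get $\phi_{ii}(p)=0$.
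Since $\deg D_i-2>2g-2$, it follows that $\phi_{11}=\phi_{22}=0$.

Thus $\phi$ is induced by a map $M_2\to M_1\otimes\omega_C$, that is, $\phi_{12}\in\Omega_{21}$.
For $p\in D_1$ take $X$ with $Xe_1=e_2$ and $Xe_2=0$. We get $\Res_p\phi_{12}=0$.
Since $m_1-m_2\le(n-1)g$, Lemma~\ref{residues} applies again and gives $\phi_{12}=0$. This proves the claim.

In particular, the morphism from $T$ to the smooth stack of rank $2$ bundles on $C$ is smooth at $\tau_0$.
Its fiber over $F_2$ is the scheme $I$ of pairs consisting of a point $\tau\in T$ and an isomorphism $\CH_\tau\cong F_2$.
So $I$ is smooth at a point over $\tau_0$, and its tangent space there maps onto $\ker\kappa$.
Let $I_0$ be the irreducible component of $I$ through this point.
By the claim, $\ker\kappa$ surjects onto the tangent space of the two factors of $T$ indexed by $p'$ and $p''$.
Hence $I_0$ dominates the product of these two factors, for any $p'$ and $p''$.
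The directions attached to a general point of $I_0$ are therefore pairwise distinct.

A general point of $I_0$ also has the following properties.
\begin{itemize}
\item Its divisor $D_\tau$ is linearly equivalent to $D_1+D_2$.
Indeed, $\det\CH_\tau=\CO(2D_\tau+R_1+R_2)$ is constant on $I_0$, and a line bundle has only finitely many square roots.
\item The bundle $\CY_\tau\otimes\Lambda(-2R)$ is $2$-separating, since this is an open condition which holds at $\tau_0$.
\item The bundle $\CH_\tau$ has property $(*_j)$ for all $j\ge3$. This holds at $\tau_0$ by Lemma~\ref{step}(1).
It is an open condition, because $H^0(\CH_\tau^*\otimes\omega_C(E_j))$ is cut out in the fixed space
$Q_2^*\otimes H^0(\omega_C(E_j))$ by linear equations depending algebraically on $\tau$.
\end{itemize}

Replace the data attached to $D_1+D_2$ by those of such a point.
Then choose the vectors~\eqref{triang} on $D_3,\dots,D_r$ anew by Lemma~\ref{step}, whose proof applies without change.
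We obtain $\CH_j\cong F_j$ for all $j\ge2$, with distinct vectors $t_p$ on each $D_j$, $j\ge3$.
These $v_p$ lie in $e_j+Q_{j-1}$, so they are not proportional to each other or to any of the earlier vectors.
The system is positive because $\CY$ is an iterated extension of $\CY_\tau$ and the line bundles $A_3,\dots,A_r$.
\end{proof}

\section{Curves in $\PP^n$}\label{s-pn}

\begin{proof}[Proof of Theorem~\ref{thm-pn}]
Put $G=N\otimes L^{-1}$ and $d=\deg L$, so that $\det G\cong\omega_C\otimes L^2$.
We need an embedding $f$ with $f^*\CO(1)\cong L$ and $G_f\cong G$.
It will automatically be nondegenerate, since a hyperplane containing the curve would give a surjection $G\to\CO$.

Choose a filtration of $G$ as in Lemma~\ref{filt}, with quotients $M_1,\dots,M_{n-1}$ of degrees $m_i$.
Then $m_j\le m_i+(j-i)g$ for $i<j$. As $M_{n-1}$ is a quotient of $G$, we have $m_{n-1}\ge30n(g+1)$.
Hence the inequalities~\eqref{degs} hold. There are two cases.

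\medskip
\emph{Case 1: $m_1-m_2\le(n-1)g$.}
Take $\ell=1$, $r=n-1$ and $F=G$. The numbers $\deg G$ and $\deg R$ are even, and $\deg R\ge n-1$.
So we can partition $R$ into subsets $R_1,\dots,R_{n-1}$ with $\deg R_i\equiv m_i\pmod2$.
Choose line bundles $A_i$ satisfying~\eqref{roots}. By~\eqref{ram},
\[
(\Lambda\otimes A_1\otimes\dots\otimes A_{n-1})^2\cong\det G\otimes\omega_C^{-1}\cong L^2 .
\]
After twisting $A_1$ by a $2$-torsion line bundle, we may assume that $\Lambda\otimes A_1\otimes\dots\otimes A_{n-1}\cong L$.

Proposition~\ref{separate} gives a positive system with $\CH\cong G$ and pairwise nonproportional $v_p$.
All $w_q$ are nonzero, since the $R_i$ cover $R$.
By Proposition~\ref{curve}(2) there is an embedding $f\colon C\to\PP^n$ with $f^*\CO(1)\cong\Lambda(D)\cong L$ and $G_f\cong G$.

\medskip
\emph{Case 2: $m_1-m_2>(n-1)g$.}
Take $\ell=2$, $r=n-2$ and $F=G/M_1$, with the induced filtration.
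For $j\ge2$ we have $m_j\le m_2+(n-3)g<m_1-2g$. Hence $\Ext^1(M_j,M_1)=0$, and so $\Ext^1(F,M_1)=0$.

Since $\deg R\ge2(n-2)$, there are disjoint subsets $R_j\subset R$, for $2\le j\le n-1$, with $\deg R_j\equiv m_j\pmod3$.
Choose line bundles $A_j$ satisfying~\eqref{roots}.
Propositions~\ref{present} and~\ref{curve}(1) give a morphism $\gamma\colon C\to\PP(V)=\PP^n$ which is birational onto its image and satisfies
\[
\gamma^*\CO(1)\cong\Lambda^2(D),\qquad (V\otimes\CO)/\CT^2_\gamma\cong F .
\]
The image is not contained in a plane, because $F$ is not trivial.

We have $2\deg D\le\deg F=2d+2g-2-m_1$, and hence $d-\deg D\ge m_1/2-g$.
By~\eqref{osc}, the bundle $\CT^1_\gamma\otimes L$ is an extension of two line bundles of degrees at least
\[
d-\deg D-2\deg\Lambda-2g\ \ge\ m_1/2-7g-2n\ \ge\ 2g+1 .
\]
So it is $2$-separating, and Proposition~\ref{dev} gives the required embedding.
\end{proof}

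\begin{proof}[Proof of Corollary~\ref{cor-twist}]
If $n$ is odd, then $\deg N=(n+1)d+2g-2$ is even, and twisting a bundle of rank $n-1$ does not change the parity of its degree.
So the condition is necessary.

Conversely, if it holds, there is a line bundle $B$ of arbitrarily large degree such that $G=E\otimes B$ has even degree.
For $\deg B\gg0$ all quotient line bundles of $G$ have degree at least $30n(g+1)$.
Choose $L$ with $\det G\cong\omega_C\otimes L^2$, and apply Theorem~\ref{thm-pn} to $N=G\otimes L$.

For the last assertion, recall that the self-intersection of any section of $\PP(E)$ has the parity of $\deg E$.
\end{proof}

\section{Curves in $\PP^3$}\label{s-p3}

In this section $\dim V=4$ and $\deg L=d\ge200(g+1)$. We prove the two implications of Theorem~\ref{thm-p3} separately.

\subsection{Necessity}

\begin{proposition}\label{nec}
If $f\colon C\to\PP(V)$ is an embedding with $f^*\CO(1)\cong L$, then every quotient line bundle $M$ of $G_f$ is spatial.
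\end{proposition}
\begin{proof}
Put $m=\deg M$. A line bundle of degree at least $2g+3$ is spatial, so we may assume that $m\le2g+2$.
The surjection $V\otimes\CO\to M$ defines a morphism $s\colon C\to\PP(V^*)$.
It is enough to show that $s$ is birational onto a curve which is not contained in a plane.

If $s$ is constant, then $f(C)$ is a smooth plane curve and $g=(d-1)(d-2)/2$, contrary to the bound on $d$.
So $s$ is not constant, and $S=(\CT^1_s)^\perp\subset V\otimes\CO$ is a subbundle of rank $2$. By~\eqref{osc},
\begin{equation}\label{degS}
-\deg S\le2m+2g-2\le6g+2 .
\end{equation}
For local lifts we have $\langle s,f\rangle=\langle s,f'\rangle=0$, and therefore $\langle s',f\rangle=0$. Thus $L^{-1}\subset S$.

Suppose that the image of $s$ lies in a plane. Then $S$ contains a constant vector $v\ne0$.
The map of line bundles $L^{-1}\to S/\CO v$ is nonzero, and its zero divisor is the scheme $f^{-1}([v])$.
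This divisor has degree $d+\deg S\ge2$, which is impossible for an embedding.

Suppose that $s$ factors through a covering $\pi\colon C\to C_0$ of degree $k\ge2$, where $C_0$ is smooth of genus $g_0$.
Then $S=\pi^*S_0$ for a subbundle $S_0\subset V\otimes\CO_{C_0}$, and $f$ factors through the ruled surface $\Sigma=\PP(S_0)$.
Since $f$ is an embedding, so is the map $C\to\Sigma$.

Let $H$ be the pullback of the hyperplane class to $\Sigma$, and let $\Phi$ be the class of a fiber. Then
\[
H^2=-\deg S_0,\qquad K_\Sigma\equiv-2H+(2g_0-2+H^2)\Phi,\qquad C\cdot H=d,\qquad C\cdot\Phi=k .
\]
The adjunction formula gives
\[
2g-2=k(2g_0-2)+(k-1)(2d+\deg S).
\]
Now $k(2g_0-2)\ge-2k\ge-4(k-1)$. By~\eqref{degS} the right hand side is at least $(k-1)(2d-6g-6)$.
This is larger than $2g-2$, a contradiction.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{suf}
Let $G$ be a bundle of rank $2$ with $\det G\cong\omega_C\otimes L^2$, all of whose quotient line bundles are spatial.
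Then $G\cong G_f$ for an embedding $f\colon C\to\PP(V)$ with $f^*\CO(1)\cong L$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-pn} we may assume that there is an exact sequence
\[
0\to M'\to G\to M\to0
\]
of vector bundles in which $M$ is a line bundle of degree $m<90(g+1)$.
Then $\deg M'-m=2d-2m+2g-2>2g-2$, so $\Ext^1(M,M')=0$.

Identify $V$ with a general four-dimensional subspace of $H^0(M)$.
Since $M$ is spatial, this subspace generates $M$ and defines a morphism $s\colon C\to\PP(V^*)$
which is birational onto a curve not contained in a plane.
Let $\gamma\colon C\to\PP(V)$ be the dual curve, and put $S=\CT^1_\gamma$. By~\eqref{dual},
\[
(V\otimes\CO)/\CT^2_\gamma\cong M,\qquad S^*\cong(V^*\otimes\CO)/\CT^1_s .
\]
So $S^*$ is globally generated, and by~\eqref{osc} its degree is at most $2m+2g-2$.
It follows that every line subbundle of $S^*$ has degree at most $2m+2g-2$.

If $H^1(S\otimes L(-Z))\ne0$ for an effective divisor $Z$ of degree $2$, then Serre duality gives a nonzero map
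$L\otimes\omega_C^{-1}(-Z)\to S^*$. Hence $d\le2m+4g-2<200(g+1)$, which is false.
Thus $S\otimes L$ is $2$-separating, and Proposition~\ref{dev} applies.
\end{proof}

Propositions~\ref{nec} and~\ref{suf} together prove Theorem~\ref{thm-p3}.

\section{Further remarks}\label{s-further}

\subsection{The most unstable normal bundles}

Let $\delta(C)$ be the least degree of a spatial line bundle on $C$, so that $\delta(C)\le2g+3$.
For a general curve $\delta(C)=3+\lceil3g/4\rceil$, by the Brill--Noether theorem and~\cite{EH}.

\begin{corollary}
Let $\deg L=d\ge200(g+1)$. Among all embeddings $C\to\PP^3$ with hyperplane bundle $L$,
the largest degree of a line subbundle of the normal bundle is exactly $3d+2g-2-\delta(C)$.
\end{corollary}
\begin{proof}
The normal bundle has degree $4d+2g-2$, so Proposition~\ref{nec} gives the upper bound.
For the lower bound take a spatial line bundle $M$ of degree $\delta(C)$, and put $M'=\omega_C\otimes L^2\otimes M^{-1}$.
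A quotient line bundle of $M\oplus M'$ is either isomorphic to $M$ or has degree at least $\deg M'\ge2g+3$.
So Proposition~\ref{suf} applies to $M\oplus M'$.
\end{proof}

\subsection{The constants}

We have not tried to optimize the numbers $30$ and $200$.
For space curves of large degree, Theorem~\ref{thm-p3} gives the best possible replacement for the bound in Theorem~\ref{thm-pn}
that is valid for all curves of genus $g$. It is $\max(2g+1,g+3)$.
Indeed, every line bundle of at least this degree is spatial.
On the other hand, for $g\le1$ a line bundle of degree $g+2$ has only three sections,
and for $g\ge2$ the $g$-th power of a hyperelliptic line bundle has degree $2g$ and is not spatial.

\subsection{Remaining cases}

Our results do not decide the exact realization problem in two ranges.
The first is that of embeddings whose degree is small compared with the genus.
The second is that of bundles of rank at least $3$ for which $N\otimes L^{-1}$ has a quotient line bundle of small degree.
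It would be interesting to find the condition that replaces spatiality in $\PP^n$ for $n\ge4$.

\end{document}
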